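\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\mL}{\mathscr L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\Oo}{\mathcal O}
\newcommand{\bj}{\mathbf j}
\newcommand{\bd}{\mathbf d}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
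\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse problem for an anisotropic self-gravitating body]{Recovery of fully anisotropic, piecewise smooth parameters in the elastic-gravitational system from remote short-time data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an inverse problem for the elastic-gravitational system of a rotating, prestressed, self-gravitating solid with general anisotropy. The parameters are smooth apart from jumps across unknown interfaces. Mass is moved inside a small ball away from the body, and the gravitational field of the resulting tide is recorded in another such ball for an arbitrarily short time. We prove that these data determine the shape of the body, its interfaces and its density. If the prestress is hydrostatic, or more generally if its trace is prescribed, they also determine all 21 elastic moduli and the whole prestress, provided that the stiffness satisfies an explicit nondegeneracy condition. This condition is open and dense when neither the surface nor an interface is a torus, and it is imposed on only one of the two bodies being compared. No convexity, smallness or analyticity is assumed. The same conclusions hold for seismic data collected for an arbitrarily short time in a known neighborhood of one surface point.
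\end{abstract}

\maketitle

\section{Introduction}

The equations of global seismology describe a body that rotates, carries a prestress, attracts itself, and has an anisotropic stiffness that jumps across interior surfaces \cite{DT}. Uniqueness theorems for the associated inverse problem have so far kept only some of these features. Bhattacharyya, de Hoop and Katsnelson \cite{BHK} included self-gravitation. For a fluid, they recover two piecewise smooth scalars, the density and the bulk modulus, when the domain has a convex foliation and the static potential is known outside. They expect their method to reach isotropic solids. In their argument the information travels along rays, and gravity is a nonlocal term that has to be controlled.

Our goal is the complete model of a solid planet, with all 21 elastic moduli, and we let gravity carry the information. A change in an external gravitational field is felt at once throughout the body, and the resulting deformation is felt at once outside. We prove that this tidal response, observed from a distance for an arbitrarily short time, determines a generic body. Elastic waves have no time to cross the body, so ray geometry plays no role. We also do not use unique continuation for the anisotropic elastic system.

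The difficulty is that a tidal force is always the gradient of a harmonic function. The first term of the response that contains the stiffness sees only five combinations of the 21 moduli at each spatial frequency. We use instead a limit in which the Laplace variable and a complex spatial frequency grow together. It gives integrals, over planes and with holomorphic weights, of a rational function whose poles are the eigenvalues of the Christoffel matrix at complex null vectors. In an inhomogeneous medium these poles sweep out totally real surfaces, on which holomorphic weights can be concentrated near a point. The integral identities then become approximate pointwise identities on a compact algebraic curve, and a count of zeros on that curve leads to uniqueness.

We now describe the model. The body is a bounded domain $\Omega\subset\R^3$ with smooth connected boundary. Let $\Gamma$ be the union of $\p\Omega$ and finitely many disjoint, smooth, closed, connected surfaces in $\Omega$. We call the components of $\Gamma$ \emph{interfaces} and the components of $\Omega\setminus\Gamma$ \emph{layers}. Each layer has one outer boundary component, and it \emph{encloses} the other layers that lie inside this component. The parameters are the density $\rho$, the symmetric prestress $T$, and the stiffness $\Xi$, with $\Xi_{ijkl}=\Xi_{jikl}=\Xi_{klij}$. They are real, smooth up to the boundary in each layer, and zero outside $\Omega$. We assume that $\inf_\Omega\rho>0$ and that $\Gamma$ is the singular support of $\rho$, as is the case when the density jumps across each interface.

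The reference frame rotates with a given angular velocity $\omega\in\R^3$, possibly zero. Let $G>0$ be the gravitational constant, $\gamma=4\pi G$, and let $E=(-\Delta)^{-1}$ be convolution with $(4\pi|x|)^{-1}$. Put
\[
\Phi=-\gamma E\rho,\qquad \Psi=-\tfrac12|\omega\times x|^2,\qquad S(X)=\gamma E\dv X,\qquad \Lambda_{ijkl}=\Xi_{ijkl}+\delta_{ik}T_{jl}.
\]
The body is in equilibrium,
\begin{equation}\label{equil}
\dv T=\rho\nabla(\Phi+\Psi)\quad\text{in }\mathcal D'(\R^3),
\end{equation}
and its pressure is $p^0=-\frac13\tr T$. The displacement $u$ is governed by the operator \cite[Chapter 3]{DT}
\begin{equation}\label{op}
\mL u=\rho\p_t^2u+2\rho\,\omega\times\p_tu-\dv(\Lambda\nabla u)+\rho\nabla^2(\Phi+\Psi)u+\rho\nabla S(\rho u).
\end{equation}
The surface is free of traction and the inner interfaces are welded. In other words, the elastic term is given on $H^1(\Omega)^3$ by the form $a(u,v)=\int_\Omega\Lambda_{ijkl}\p_ju_i\p_lv_k\,dx$. We assume G\aa rding's inequality
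\begin{equation}\label{garding}
a(u,\bar u)\ge c\|\nabla u\|_{L^2}^2-C\|u\|_{L^2}^2,\qquad c>0.
\end{equation}
By Korn's inequality it holds if $\Xi$ is strongly convex and large compared with $T$. The last two terms of \eqref{op} are bounded and symmetric on $L^2$, so the Cauchy problem is well posed in $H^1\times L^2$, with at most exponential growth. See \cite{HHP} for a more general theory. The word \emph{body} will always include all these assumptions.

\subsection*{History of the problem}
For isotropic elasticity without gravity, the density was recovered by Rachele \cite{Ra}, and piecewise smooth parameters were recovered under foliation conditions in \cite{SUV,BHKU}. Geometric conditions have recently been removed for smooth isotropic media, in the static case in \cite{OAI,DD} and in the dynamic case in \cite{DDDZ}.

Much less is known for general anisotropy. Interior uniqueness holds for piecewise constant stiffness, and for piecewise analytic stiffness with additional symmetry \cite{HNZ,CNO}. The problem linearized at a homogeneous isotropic medium is solved in \cite{LMOSZ}. Ilmavirta, Salo, Schl\"uter and Windisch \cite{ISSW} show that the dynamic Dirichlet-to-Neumann map determines a generic stiffness and density on the boundary. They present this as a first step toward the conjecture that generic parameters are determined in the interior. Our theorem is a statement of that kind for the self-gravitating system. It does not imply the conjecture, since $G>0$ is essential here.

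The instantaneous gravitational signal was used by Baldassari, de Hoop, Francini and Vessella \cite{BHFV} to recover an earthquake source in a known homogeneous body from early data. In geophysics, body tides have been used to estimate density variations in the deep mantle \cite{Lau}.

Several ideas in the proof are borrowed. We use the harmonic exponentials of Calder\'on \cite{Cal} and the solutions of Sylvester and Uhlmann \cite{SU}, in the periodic form due to H\"ahner \cite{Ha}. Solutions of complex transport equations that are normalized outside the body and holomorphic in the null direction are central in \cite{DD,DDDZ}. The use of irreducibility to pass from one polarization to all three appears, for the slowness surface, in \cite{HILV}. Our test functions are a variant of the Gaussian kernel of Baouendi and Treves \cite{BT}, and the final iteration is of De Giorgi type.

\subsection*{Notation and statement of the main theorem}
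We compare two bodies. Quantities that belong to the second carry a tilde, and $\delta f=\tilde f-f$. Dot products and the pairing $\langle\cdot,\cdot\rangle$ are complex bilinear. Let $U,V$ be open balls whose closures lie in the unbounded component of the complement of $\overline{\Omega\cup\tilde\Omega}$, and let $t_0>0$. A source is a rearrangement of mass in $U$, that is, a function $q\in C_c^\infty((0,t_0)\times U)$ with $\int q\,dx=0$ at each time. Its potential is $h_q=-\gamma Eq$. It raises the tide $u^q$ given by
\[
\mL u^q=-\rho\nabla h_q,\qquad (u^q,\p_tu^q)|_{t=0}=0.
\]
The \emph{tidal measurement operator} is
\[
\mathbf F:q\longmapsto\nabla S(\rho u^q)|_{(0,t_0)\times V}.
\]

To recover the stiffness we require the layers of the first body to be \emph{admissible}. This is an algebraic nondegeneracy condition on the Christoffel matrix and its first two derivatives, stated in Definition \ref{def:adm}.

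\begin{theorem}\label{main}
Suppose that two bodies satisfy $\mathbf F=\tilde{\mathbf F}$ for some $U$, $V$ and $t_0>0$.
\begin{enumerate}
\item[(i)] Then $\Omega=\tilde\Omega$, $\Gamma=\tilde\Gamma$ and $\rho=\tilde\rho$.
\item[(ii)] If also $p^0=\tilde p^0$, then $\Xi=\tilde\Xi$ and $T=\tilde T$ in every layer which, together with all layers enclosing it, is admissible for the first body. In particular, the two bodies coincide if all layers of the first are admissible.
\end{enumerate}
\end{theorem}

\begin{Remark}
If both bodies are hydrostatic, $T=-p^0I$ as in \cite{BHK}, then $p^0=\tilde p^0$ follows from (i) and \eqref{equil}. The same is true whenever the pressure is computed from the density by a fixed rule.
\end{Remark}

\begin{Proposition}\label{generic}
Fix $\Omega,\Gamma,\rho,T$ and a layer $\Omega_j$ whose outer boundary is not a torus. The stiffness fields $\Xi$ for which $\Omega_j$ is admissible form an open dense set in the topology of $C^\infty(\overline{\Omega_j})$.
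\end{Proposition}

The data can also be purely seismic, as with the outside measurement operator of \cite{BHK}.

\begin{Corollary}\label{seismic}
Let $B_0$ be a ball that meets both $\Omega$ and the unbounded component of the complement of $\overline{\Omega\cup\tilde\Omega}$, and suppose that $(\rho,\Xi,T)=(\tilde\rho,\tilde\Xi,\tilde T)$ in $B_0$. Suppose that for every $v\in L^2(B_0\cap\Omega)^3$, extended by zero, the solutions of $\mL u=0$ and $\tilde\mL\tilde u=0$ with Cauchy data $(0,v)$ agree in $(0,t_0)\times(B_0\cap\Omega)$. Then statements {\rm(i)} and {\rm(ii)} of Theorem \ref{main} hold.
\end{Corollary}

The paper is organized as follows. In Section \ref{s:prelim} we recover the density, define admissibility, and derive transport equations from the data. Section \ref{s:interface} states the result that carries the recovery across an interface. Section \ref{s:interior} proves a unique continuation property for the parameters and then the main theorem. Section \ref{s:disc} discusses the hypotheses. The appendices contain the proofs of the interface result and of Proposition \ref{generic}.

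\section{Preliminaries and notation}\label{s:prelim}

\subsection{The tidal response}
Fix an open ball $B\supset\overline{\Omega\cup\tilde\Omega}$. Let $\cA(p):H^1(\Omega)^3\to(H^1(\Omega)^3)^*$ be obtained from $\mL$ by replacing $\p_t$ with $p$, and let $\cA_0(p)$ be the same operator without the term $\rho\nabla S(\rho u)$. For large real $p$, both operators satisfy
\begin{equation}\label{coer}
\operatorname{Re}\langle\cA u,\bar u\rangle\ge c\big(p^2\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2\big).
\end{equation}
Their transposes are obtained by reversing $\omega$. For $\phi\in H^1(B)$ define
\[
R(p)\phi=-\dv\big(\rho\cA(p)^{-1}\rho\nabla\phi\big),\qquad N(p)\phi=-\dv\big(\rho\cA_0(p)^{-1}\rho\nabla\phi\big).
\]
These are elements of $H^{-1}(\R^3)$ supported in $\overline\Omega$. The resolvent identity gives
\begin{equation}\label{RN}
R(1-\gamma EN)=N.
\end{equation}

\begin{Lemma}\label{data}
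Under the hypothesis on the data in either Theorem \ref{main} or Corollary \ref{seismic}, we have
\begin{equation}\label{small}
|\langle(R-\tilde R)(p)h_1,h_2\rangle|\le Ce^{-pt_0}\|h_1\|_{H^1(B)}\|h_2\|_{H^1(B)}
\end{equation}
for all large $p$ and all harmonic $h_1,h_2\in H^1(B)$.
\end{Lemma}

\begin{proof}
Let $\mathsf U(t)v$ solve $\mL u=0$ with Cauchy data $(0,v)$. Its Laplace transform is $\cA(p)^{-1}\rho v$. It therefore suffices to prove that
\begin{equation}\label{kernel}
\int\rho\,\mathsf U(t)\nabla h_1\cdot\nabla h_2\,dx=\int\tilde\rho\,\tilde{\mathsf U}(t)\nabla h_1\cdot\nabla h_2\,dx,\qquad 0<t<t_0.
\end{equation}
We use the following observation. Let $X\in L^2(\Omega\cup\tilde\Omega)^3$, and suppose that $S(X)$ is constant on a ball in the unbounded component of the complement. By analyticity and decay, $S(X)$ vanishes on that component. Hence it has compact support in $B$, and $\gamma\int X\cdot\nabla h=\langle\Delta S(X),h\rangle=0$ for every harmonic $h$.

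Suppose that $\mathbf F=\tilde{\mathbf F}$. For $q_0\in C_c^\infty(U)$ we have $\int X\cdot\nabla h_{q_0}=\int S(X)q_0$. By the observation and the Hahn--Banach theorem, every harmonic gradient is a limit in $L^2(\Omega\cup\tilde\Omega)$ of fields $\nabla h_{q_0}$ with $\int q_0=0$. The same holds for $V$. For such fields, \eqref{kernel} follows from Duhamel's formula with sources that are products of $q_0$ and a function of time. The general case follows by continuity.

Now assume the hypotheses of the corollary. If $u,\tilde u$ are any homogeneous solutions that agree in $(0,t_0)\times(B_0\cap\Omega)$, then $Y=S(\rho u-\tilde\rho\tilde u)$ is harmonic in $B_0$. Subtracting the equations gives $\nabla Y=(\nabla^2\delta\Phi)u$ in $B_0\cap\Omega$. For the solutions in the corollary, $u=tv+o(t)$ and $\nabla Y=o(t)$ in $L^2$, so $\nabla^2\delta\Phi=0$ in $B_0\cap\Omega$. Thus $Y$ is constant in $B_0$ for any such pair, and the observation gives
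\begin{equation}\label{cross}
\int(\rho u-\tilde\rho\tilde u)\cdot\nabla h\,dx=0\quad\text{for harmonic $h$ and $0<t<t_0$}.
\end{equation}
The transpose $\mathsf U^-(t)$ of $\mathsf U(t)$ with respect to $\rho\,dx$ is the propagator for $-\omega$. So \eqref{cross} implies that $\mathsf U^-(t)\nabla h_2=\tilde{\mathsf U}^-(t)\nabla h_2$ in $B_0\cap\Omega$. The proof of \eqref{cross} applies to this pair too. Taking $h=h_1$ and transposing once more gives \eqref{kernel}.
\end{proof}

From now on the data are used only through \eqref{small}, so the theorem and the corollary are proved together. For real $\xi,\eta$ with $\xi\cdot\eta=0$ and $|\xi|=|\eta|$, Calder\'on's harmonic exponentials are
\begin{equation}\label{cald}
h_\pm=e^{\zeta_\pm\cdot x},\qquad \zeta_\pm=\tfrac12(-i\xi\pm\eta),\qquad \zeta_+\cdot\zeta_-=-\tfrac12|\xi|^2.
\end{equation}

\begin{Lemma}\label{density}
Statement {\rm(i)} of Theorem \ref{main} holds. Moreover,
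\begin{equation}\label{first}
(\tilde a-a)(\nabla h_+,\nabla h_-)=0.
\end{equation}
\end{Lemma}

\begin{proof}
We first show that $p^2\cA(p)^{-1}\rho v\to v$ in $H^1$ for $v\in H^1(\Omega)^3$. Put $r_p=p^2\cA(p)^{-1}\rho v-v+2p^{-1}\omega\times v$. Then
\[
\cA(p)r_p=-\cA(0)v+4\rho\,\omega\times(\omega\times v)+2p^{-1}\cA(0)(\omega\times v)
\]
converges in $(H^1)^*$. By \eqref{coer}, $r_p$ is bounded in $H^1$ and tends to zero in $L^2$, hence weakly in $H^1$. So $\langle\cA(p)r_p,\bar r_p\rangle\to0$, and \eqref{coer} gives $r_p\to0$ in $H^1$.

It follows that $p^2\langle R(p)h_+,h_-\rangle\to-\frac12|\xi|^2\hat\rho(\xi)$. By \eqref{small}, $\rho=\tilde\rho$, and hence $\Omega$, $\Gamma$ and $\Phi$ agree. Now $\tilde\cA-\cA$ is given by the form $\tilde a-a$, and
\[
p^4\langle(R-\tilde R)h_+,h_-\rangle=(\tilde a-a)\big(p^2\cA^{-1}\rho\nabla h_+,\ p^2(\tilde\cA^{\top})^{-1}\rho\nabla h_-\big).
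\]
Letting $p\to\infty$ proves \eqref{first}.
\end{proof}

\subsection{The admissibility condition}\label{s:adm}
Time does not appear again before Section \ref{s:disc}, and $t$ now denotes a complex parameter. Let $\cN=\{\zeta\in\C^3\setminus0:\zeta\cdot\zeta=0\}$ be the null cone. Its directions form a conic, isomorphic to the Riemann sphere and parametrized by
\[
\zeta(t)=(1-t^2,\ i(1+t^2),\ 2t).
\]
Let $\cH_d$ be the space of restrictions to $\cN$ of homogeneous polynomials of degree $d$. It is identified with the polynomials of degree at most $2d$ in $t$. We give a further variable $z$ weight two and $\zeta$ weight one, and put $\cP_d=\cH_d\oplus z\cH_{d-2}\oplus z^2\cH_{d-4}$. All these spaces carry fixed norms $|\cdot|$. Throughout the paper a prime denotes the derivative
\[
f'=\zeta\cdot\nabla_xf\qquad\text{at fixed $\zeta$ and $z$}.
\]

The Christoffel matrix is the symmetric matrix $\sigma_{ik}(x,\zeta)=\rho^{-1}\Lambda_{ijkl}\zeta_j\zeta_l$. For $\zeta\in\cN$ we define
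\begin{equation}\label{defm}
\chi=\det(z-\sigma),\qquad n=\rho\,\zeta\cdot\adj(z-\sigma)\zeta,\qquad m=\frac n\chi=\sum_{k\ge0}m_kz^{-k-1}.
\end{equation}
Thus $\chi\in z^3+\cP_6$, $n\in\cP_6$, $m=\rho\,\zeta\cdot(z-\sigma)^{-1}\zeta$ and $m_k\in\cH_{2k+2}$. We put $m=0$ outside $\Omega$.

A quadruple $\bj=(\chi,n,\chi_1,\chi_2)\in(z^3+\cP_6)\times\cP_6\times\cP_7\times\cP_8$ is \emph{nondegenerate} if
\begin{enumerate}
\item[(a)] the discriminant of $\chi$ with respect to $z$ has only simple zeros on the conic;
\item[(b)] $\chi$, $\chi_1$ and $n\chi_2$ have no common zero in $\cN\times\C$.
\end{enumerate}
By elimination theory, the degenerate quadruples form a complex algebraic set $\cZ$. For a body we write $\bj(x)=(\chi,n,\chi',\chi'')(x)$.

\begin{Definition}\label{def:adm}
A layer $\Omega_j$ is \emph{admissible} if the following hold, with boundary values taken from inside the layer.
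\begin{enumerate}
\item[(A1)] For every $x\in\overline{\Omega_j}$ and $\zeta\in\cN$, some root $z$ of $\chi$ is not a root of $\chi'$.
\item[(A2)] The function $\dist(\bj(x),\cZ)$ does not vanish to infinite order at any point of $\overline{\Omega_j}$.
\item[(A3)] The outer boundary of $\Omega_j$ has an umbilic point $x_0$ with $\bj(x_0)\notin\cZ$ such that, for $\zeta\in\cN$ tangent to it at $x_0$, the roots of $\chi(x_0,\zeta,\cdot)$ are simple and are not roots of $n$.
\end{enumerate}
\end{Definition}

We use \L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR}: if $f_1,f_2$ are continuous semialgebraic functions on a compact semialgebraic set and $f_2$ vanishes wherever $f_1$ does, then $|f_2|^L\le C|f_1|$ for some $L,C$. Fix a real polynomial $\Theta$ with zero set $\cZ$. By this inequality, (A2) says that the smooth function $\Theta(\bj(x))$ has no zero of infinite order.

The \emph{spectral curve} $\Sigma$ is the set $\{\chi=0\}\subset\cN\times\C$ modulo $(\zeta,z)\sim(c\zeta,c^2z)$. It covers the conic with three sheets.

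\begin{Lemma}\label{curve}
Let $\bj=(\chi,n,\chi_1,\chi_2)\notin\cZ$.
\begin{enumerate}
\item $\Sigma$ is a compact connected Riemann surface. An element of $\cP_d$ that vanishes on a nonempty open subset of $\Sigma$ is zero.
\item If $P\in\cP_6$, $Q\in\cP_{13}$ and $n\chi_2P+\chi_1Q$ vanishes on such a subset, then $P=Q=0$.
\item Let $P\in\cP_6$, $Q\in\cP_{13}$ and $0<\theta\le1$. Suppose that for every $|t|\le\theta$ there is a root of $\chi(\zeta(t),\cdot)$ at which $|n\chi_2P+\chi_1Q|\le\varepsilon$. Then
\[
\dist(\bj,\cZ)^L|P|\le C\theta^{-120}\varepsilon,
\]
with $C$ and $L$ uniform for $\bj$ in bounded sets.
\end{enumerate}
\end{Lemma}

\begin{proof}
At a simple zero of the discriminant exactly two roots meet, in a simple branch point. So $\Sigma$ is smooth. If it were disconnected, one root would be an element $\lambda\in\cH_2$, and $\chi=(z-\lambda)\chi_0$. The discriminant would then be divisible by the square of $\chi_0|_{z=\lambda}\in\cH_4$, contrary to (a). An element of $\cP_d$ that vanishes on $\Sigma$ has three roots in $z$ for most $\zeta$, so it is zero. This proves (1).

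A polynomial of weight $d$ that does not vanish identically on $\Sigma$ has $6d$ zeros there, counted with multiplicity. Indeed, this is true for a power of a linear form in $\zeta$, and the quotient of the two is a meromorphic function on $\Sigma$. In particular, (b) shows that neither $\chi_1$ nor $n$ vanishes identically. In the situation of (2), condition (b) forces $P$ to vanish at the $42$ zeros of $\chi_1$. A nonzero $P$ has only $36$ zeros. So $P=0$, and then $Q=0$.

Let $\mathrm{Nm}\in\cH_{60}$ be the product of the values of $n\chi_2P+\chi_1Q$ at the three roots of $\chi$. It is a polynomial in $(\bj,P,Q)$, homogeneous of degree three in $(P,Q)$. The minimum of $|\mathrm{Nm}|$ over $|P|^2+|Q|^2=1$ is a continuous semialgebraic function of $\bj$, and by (2) it is positive off $\cZ$. Hence $\dist(\bj,\cZ)^L(|P|+|Q|)^3\le C|\mathrm{Nm}|$. The hypothesis of (3) bounds $\mathrm{Nm}(\zeta(t))$ by $C\varepsilon(|P|+|Q|)^2$ for $|t|\le\theta$. This polynomial has degree at most $120$, so Cauchy's estimates give (3).
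\end{proof}

The next lemma is a version of the classical description of a symmetric matrix of forms by its spectral curve and eigenvector bundle, for which see \cite{Be}.

\begin{Lemma}\label{realize}
If $\bj(x)\notin\cZ$ and $(\rho,\chi,n)=(\tilde\rho,\tilde\chi,\tilde n)$ at $x$, then $\sigma(x,\cdot)=\tilde\sigma(x,\cdot)$ on $\cN$.
\end{Lemma}

\begin{proof}
Away from the branch points, choose locally holomorphic eigenvectors $v_j,\tilde v_j$ for the common eigenvalues $\lambda_j$, orthonormal for the bilinear product. The residues of $m$ give $(\zeta\cdot v_j)^2=(\zeta\cdot\tilde v_j)^2$, and these functions are not identically zero since $n\ne0$. So there is a unique choice of relative signs with $\zeta\cdot v_j=\zeta\cdot\tilde v_j$. The matrix $O=\sum_j\tilde v_jv_j^\top$ is therefore well defined and holomorphic on the conic minus the branch points. In a local coordinate $t$ centered at a branch point,
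\[
v_jv_j^\top=\adj(\lambda_j-\sigma)/\p_z\chi(\lambda_j)
\]
is bounded by $C|t|^{-1/2}$, and likewise for $\tilde v_j$. Thus $|O|\le C|t|^{-1/2}$, the singularity is removable, and $O$ is constant. Since $O\zeta=\zeta$ on $\cN$, we have $O=I$ and $v_j=\tilde v_j$.
\end{proof}

We also record that a stiffness tensor is determined by its biquadratic form $\Xi_{ijkl}u_i\xi_ju_k\xi_l$. Indeed, the complex matrices $u\xi^\top+\xi u^\top$ fill the irreducible cubic $\{\det=0\}$, on which no nonzero quadratic form vanishes. Counting dimensions, every biquadratic form that is symmetric under $u\leftrightarrow\xi$ arises in this way.

\subsection{Complex geometrical optics}

\begin{Proposition}\label{cgo}
If $\zeta\in\cN$, $\xi\in\C^3$ and $\xi\cdot\zeta=0$, then $\int\delta m_k(x,\zeta)e^{-ix\cdot\xi}dx=0$ for all $k\ge0$.
\end{Proposition}

\begin{proof}
Suppose that $\phi,\psi\in H^1(B)$ solve
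\begin{equation}\label{coupled}
-\Delta\phi=\gamma N\phi,\qquad-\Delta\psi=\gamma\tilde N^\top\psi\qquad\text{in }B.
\end{equation}
Then $h_1=\phi-\gamma EN\phi$ and $h_2=\psi-\gamma E\tilde N^\top\psi$ are harmonic. By \eqref{RN}, $Rh_1=N\phi$ and $\tilde R^\top h_2=\tilde N^\top\psi$. Since $E$ is symmetric,
\begin{equation}\label{aless}
\langle(R-\tilde R)h_1,h_2\rangle=\langle N\phi,h_2\rangle-\langle h_1,\tilde N^\top\psi\rangle=\langle(N-\tilde N)\phi,\psi\rangle.
\end{equation}

The vector $\xi$ is tangent to $\cN$ at $\zeta$. So for large $\tau$ there are null vectors $\zeta_1=\tau\zeta$ and $\zeta_2=-\tau\zeta-i\xi+O(\tau^{-1})$. Fix a large real $z$, take $p=\tau\sqrt z$, and give $H^1$ the norm $\|u\|_\tau=\|u\|_{L^2}+\tau^{-1}\|\nabla u\|_{L^2}$. The form of $\cA_\tau=\tau^{-2}e^{-\zeta_1\cdot x}\cA_0(p)e^{\zeta_1\cdot x}$ is
\begin{equation}\label{conj}
\int_\Omega\Big(z\rho\,u\cdot v+\Lambda_{ijkl}(\tau^{-1}\p_j+\zeta_j)u_i\,(\tau^{-1}\p_l-\zeta_l)v_k\Big)dx+O(\tau^{-1})\|u\|_\tau\|v\|_\tau,
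\end{equation}
where $\zeta_j,\zeta_l$ are components of $\zeta$. By \eqref{garding}, for large $z$ this form is coercive uniformly in large $\tau$. Hence $N_\tau=e^{-\zeta_1\cdot x}Ne^{\zeta_1\cdot x}$ satisfies $|\langle N_\tau u,v\rangle|\le C\|u\|_\tau\|v\|_\tau$.

We seek $\phi=e^{\zeta_1\cdot x}(1+r)$, so that $-(\Delta+2\zeta_1\cdot\nabla)r=\gamma N_\tau(1+r)$. Take a cube of fixed size that contains $B$ and has an edge parallel to $\operatorname{Re}\zeta_1$. Use Fourier series that are antiperiodic in this direction and periodic in the other two. At every frequency $\eta$ of such a series,
\[
\big||\eta|^2-2i\zeta_1\cdot\eta\big|\ge c\tau(1+|\eta|^2/\tau^2).
\]
For $|\eta|\le4|\zeta_1|$ this follows from the imaginary part, and otherwise from the term $|\eta|^2$. A Neumann series now gives a solution with $\|r\|_\tau=O(\tau^{-1})$. We construct $\psi$ from $\zeta_2$ in the same way. With errors in $L^2(B)$,
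\[
\nabla\phi=\tau e^{\zeta_1\cdot x}(\zeta+o(1)),\qquad\nabla\psi=-\tau e^{\zeta_2\cdot x}(\zeta+o(1)).
\]
The $H^1(B)$ norms of $h_1,h_2$ are $O(e^{C_0\tau})$, where $C_0$ depends only on $B$ and $\zeta$. If $t_0\sqrt z>2C_0$, then \eqref{small} shows that \eqref{aless} tends to zero.

We have $\cA_0^{-1}\rho\nabla\phi=\tau^{-1}e^{\zeta_1\cdot x}u_\tau$, where $\cA_\tau u_\tau=\rho(\zeta+o(1))$ and $\|u_\tau\|_\tau\le C$. Then $\tau^{-1}\nabla u_\tau\to0$ weakly in $L^2$. Testing \eqref{conj} with $v\in C_c^\infty(\Omega)^3$ shows that the only possible weak limit of $u_\tau$ is $(z-\sigma)^{-1}\zeta$. Consequently
\[
\langle N\phi,\psi\rangle\to-\int m(x,\zeta,z)e^{-ix\cdot\xi}dx,
\]
and the same holds for $\tilde N$ and $\tilde m$. So $\int\delta m\,e^{-ix\cdot\xi}dx=0$ for all large $z$. Expand in powers of $1/z$.
\end{proof}

\subsection*{Transport equations}
Put $\bd=(\delta\chi,\delta n)$ in $\Omega$ and $\bd=0$ outside. Let $\Oo$ be the unbounded component of $\R^3\setminus\operatorname{supp}\bd$.

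\begin{Lemma}\label{transport}
For each $k\ge0$ there is a compactly supported $e_k\in H^1(\R^3;\cH_{2k+1})$ with
\begin{equation}\label{tr}
e_k'=\delta m_k.
\end{equation}
It is smooth off $\Gamma$ and vanishes in $\Oo$. If one side of $\Gamma$ lies in $\Oo$ near a point, then near that point $e_k$ is smooth up to $\Gamma$ from the other side and vanishes on $\Gamma$.
\end{Lemma}

\begin{proof}
For fixed $\zeta$, the function $\widehat{\delta m_k}(\xi,\zeta)/(i\xi\cdot\zeta)$ is entire in $\xi$ by Proposition \ref{cgo}. An entire quotient of the Fourier transform of a compactly supported distribution by a polynomial is again such a transform \cite[Theorem 7.3.2]{Ho}. This defines $e_k(\cdot,\zeta)$. For real $\xi\ne0$, the form $\xi\cdot\zeta$ has two simple zeros on the conic, and $\widehat{\delta m_k}(\xi,\cdot)$ vanishes at both. So the quotient lies in $\cH_{2k+1}$, and $e_k$ takes values in this space.

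Multiplication by $\xi\cdot\zeta$ is injective on $\cH_{2k+1}$. Thus $\mathcal K:e\mapsto e'$ is a first order operator with constant coefficients and injective symbol, and $\mathcal K^*\mathcal K$ is strongly elliptic. It follows that $e_k\in H^1$, that $e_k$ is smooth off $\Gamma$, and that it is real analytic, hence zero, in $\Oo$. In the last situation $e_k$ has zero trace on $\Gamma$. An $H^1$ solution of a strongly elliptic system with smooth right side and zero Dirichlet data on a smooth piece of boundary is smooth up to that piece \cite[Theorem 4.18]{McL}.
\end{proof}

\section{Interface determination}\label{s:interface}

The rest of the argument is local, and we first put it in a standard form. A \emph{cap} consists of the following objects. There is a smooth function $f(x_1,x_2)$ near $0$, with $f(0)=0$, $df(0)=0$ and positive definite Hessian. For small $r$ it defines the convex sets
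\[
D_r=\{x:f(x_1,x_2)<x_3<r\}.
\]
There are smooth functions $\chi,\tilde\chi,n,\tilde n,e_k$ on some $\overline{D_{r_0}}$, with values in the same spaces as before. Finally, with $m_k,\tilde m_k$ defined by expanding $n/\chi$ and $\tilde n/\tilde\chi$,
\begin{equation}\label{cap}
e_k'=\delta m_k\ \text{ in }D_{r_0},\qquad e_k=0\ \text{ on }\{x_3=f\},\qquad k\ge0.
\end{equation}
Convexity can always be arranged, because these equations are conformally invariant.

\begin{Lemma}\label{kelvin}
Let $\Omega_j$ be a layer, and consider either of the following situations.
\begin{enumerate}
\item $x_0\in\Omega_j$ lies on the boundary of a ball $B_1\subset\Oo$, and $D=\R^3\setminus\overline{B_1}$.
\item $x_0\in\p\Omega_j$, the other side of the interface lies in $\Oo$ near $x_0$, and $D=\Omega_j$.
\end{enumerate}
Then a M\"obius transformation taking $x_0$ to $0$ turns $D$ near $x_0$ into a cap. It preserves the conditions {\rm(A1)--(A3)}, the zeros of $\bd$, and their orders.
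\end{Lemma}

\begin{proof}
In case (2), choose a small ball $B_1\subset\Oo$ tangent to the interface at $x_0$ from the other side. Put the origin at the center of $B_1$. The inversion $x\mapsto x/|x|^2$ maps $D$ into a ball whose boundary passes through the image of $x_0$. So the image of $D$ is strictly convex there. Umbilic points remain umbilic.

The differential of the inversion is $|x|^{-4}J(x)$, where $J(x)=|x|^2I-2xx^\top$ preserves $\cN$. For any function $F$ put $F^\sharp(x,\zeta,z)=F(x/|x|^2,J(x)\zeta,z)$. On $\cN$ we have $(J\zeta)'=-2(\zeta\cdot\zeta)x=0$, and therefore $(F^\sharp)'=|x|^{-4}(F')^\sharp$. Hence \eqref{cap} holds for $\chi^\sharp$, $|x|^{-4}n^\sharp$, their analogues with tildes, and $e_k^\sharp$, by Lemma \ref{transport}. Apart from the substitution, $n$ and $\chi'$ are multiplied by positive factors, and so is $\chi''$ modulo a multiple of $\chi'$. Thus $\bj$ is transformed by a smooth family of affine isomorphisms that preserve $\cZ$. A rigid motion completes the construction.
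\end{proof}

\begin{Proposition}\label{interface}
Suppose that a cap satisfies {\rm(A1)} and {\rm(A3)} at the origin, so that in particular the origin is umbilic. Then $\bd$ vanishes to infinite order at the origin.
\end{Proposition}

The proof is given in Appendix \ref{a:interface}. Here we record an identity that is used both there and in the interior. Where $\chi'\ne0$, put
\begin{equation}\label{defg}
A=\frac{n\,\delta\chi}{\chi'},\qquad g=\delta n-A'.
\end{equation}
Then $(\chi\delta n-n\delta\chi)/\chi^2=g/\chi+(A/\chi)'$, and so
\begin{equation}\label{split}
\delta m=\frac g\chi+\Big(\frac A\chi\Big)'-\frac{\delta\chi}{\tilde\chi}\,\frac{\chi\,\delta n-n\,\delta\chi}{\chi^2}.
\end{equation}
The second term is a derivative and the third is quadratic in $\bd$. We will see that \eqref{cap} therefore forces $g$ to be small at a root of $\chi$. At such a root,
\begin{equation}\label{G}
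(\chi')^2g=n\chi''\,\delta\chi+\chi'Q,
\end{equation}
where $Q\in\cP_{13}$ is the remainder of $\chi'\delta n-(n\delta\chi)'$ on division by $\chi$. This is the expression treated in Lemma \ref{curve}.

\section{Interior determination and proof of the main theorem}\label{s:interior}

The key step is a unique continuation property for the difference of the parameters.

\begin{Proposition}\label{ucp}
Suppose that a cap satisfies {\rm(A1)} and {\rm(A2)} at the origin and that $\bd$ vanishes there to infinite order. Then $\bd=0$ in $D_r$ for some $r>0$.
\end{Proposition}

\subsection{Proof of Theorem \ref{main}}
Part (i) is contained in Lemma \ref{density}. Let $\Omega_*$ be the union of the layers described in (ii). We show that $\Omega_*\subset\Oo$ by induction from the outside.

Let $\Omega_j\subset\Omega_*$ be a layer, and suppose that all layers enclosing it lie in $\Oo$. Then the outer side of its outer boundary lies in $\Oo$. Apply Lemma \ref{kelvin} at the point given by (A3). By Propositions \ref{interface} and \ref{ucp}, $\bd=0$ near that point, so $\Oo$ meets $\Omega_j$. Suppose that $\Omega_j\not\subset\Oo$. As $\Omega_j$ is connected, there is a ball in $\Oo\cap\Omega_j$ with a boundary point $x_0\in\Omega_j\setminus\Oo$. The function $\bd$ is smooth near $x_0$ and vanishes in the ball, so it vanishes to infinite order at $x_0$. By Lemma \ref{kelvin} and Proposition \ref{ucp} it vanishes near $x_0$. Then $x_0\in\Oo$, a contradiction.

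By (A2), the points with $\bj(x)\notin\cZ$ are dense in $\Omega_*$. Lemma \ref{realize} and continuity give $\sigma=\tilde\sigma$ on $\Omega_*\times\cN$.

\subsection*{Recovery of the parameters}
A quadratic form that vanishes on $\cN$ is a multiple of $|\xi|^2$. So in $\Omega_*$ there is a symmetric matrix $M$ with
\[
\delta\Xi_{ijkl}u_i\xi_ju_k\xi_l+\delta T(\xi,\xi)|u|^2=|\xi|^2M(u,u).
\]
The first term is symmetric under $u\leftrightarrow\xi$. This forces $M+\delta T=\mu I$ for a scalar function $\mu$. With $Y=\frac12\mu I-\delta T$, the biquadratic form of $\delta\Xi$ is $|\xi|^2Y(u,u)+|u|^2Y(\xi,\xi)$. Equivalently, for symmetric matrices $\epsilon$,
\begin{equation}\label{dXi}
\delta\Xi(\epsilon,\epsilon)=4\tr(Y\epsilon^2)-2\tr\epsilon\,\tr(Y\epsilon).
\end{equation}
Extend $\mu$ by zero, and let $K$ be the closure of the union of the layers not in $\Omega_*$. Its complement is connected. On symmetric trace-free matrices we obtain
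\[
\delta\Lambda(\epsilon,\epsilon)=\tr\big((2\mu I-3\delta T)\epsilon^2\big)+\Lambda^K(\epsilon,\epsilon)
\]
in all of $\R^3$, where $\Lambda^K$ is a bounded tensor field supported in $K$. By \eqref{equil}, part (i) and the hypothesis on the pressure, $\widehat{\delta T}(\xi)\xi=0$ and $\tr\widehat{\delta T}=0$. So \eqref{first} becomes
\[
|\xi|^2\big(4|\xi|^2\hat\mu(\xi)-3\widehat{\delta T}(\xi)(\eta,\eta)\big)=-8\widehat{\Lambda^K}(\xi)(\zeta_+\zeta_+^\top,\zeta_-\zeta_-^\top).
\]
Average this over the circle of vectors $\eta$ in \eqref{cald}. The average of a monomial in $\eta$ is a polynomial in the entries of $|\xi|^2I-\xi\xi^\top$. The right side therefore becomes the Fourier transform of a distribution supported in $K$. The average of $\widehat{\delta T}(\eta,\eta)$ is zero. Hence $\Delta^2\mu=0$ off $K$, and $\mu=0$ by analyticity, since it vanishes outside $\Omega$.

Now multiply by $\eta\eta^\top$ before averaging. The average of $\widehat{\delta T}(\eta,\eta)\eta\eta^\top$ is $\frac14|\xi|^4\widehat{\delta T}$. So $\Delta^3\delta T=0$ off $K$, and $\delta T=0$ there. By \eqref{dXi}, $\delta\Xi=0$ in $\Omega_*$. This proves Theorem \ref{main} and Corollary \ref{seismic}, given Propositions \ref{interface} and \ref{ucp}. \qed

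\subsection{Unique continuation}
\begin{proof}[Proof of Proposition \ref{ucp}]
Let $M(r)=\sup_{D_r}|\bd|$. We will find $\alpha>0$ such that, for all sufficiently small $r$ and $\varepsilon$ with $5\varepsilon^\alpha<r$,
\begin{equation}\label{gain}
M(r)\le\varepsilon\quad\Longrightarrow\quad M(r-5\varepsilon^\alpha)\le\varepsilon^{1+\alpha}.
\end{equation}
This suffices. Indeed, $D_r$ has diameter $O(\sqrt r)$, so $M(r)\le\varepsilon_0:=r^{2/\alpha}$ for small $r$. Apply \eqref{gain} repeatedly with $\varepsilon_{j+1}=\varepsilon_j^{1+\alpha}$. The total loss in height is $5\sum_jr^{2(1+\alpha)^j}$, which is less than $r/2$ for small $r$. Thus $M(r/2)=0$.

Assume that $M(r)\le\varepsilon$, and put $\theta=\varepsilon^\alpha$ and $\ell=\varepsilon^{1/10}$. Constants below are independent of $r$ and $\varepsilon$. Every point of $D_{r-\theta}$ is the vertex of a vertical cone in $D_r$ with height $\theta$ and fixed aperture. Taylor's formula and the equivalence of norms on polynomials give, for each smooth $F$ and each $N$,
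\begin{equation}\label{interp}
\sup_{D_{r-\theta}}|\nabla^jF|\le C_{F,N}\,\theta^{-j}\Big(\sup_{D_r}|F|+\theta^N\Big),\qquad j=1,2.
\end{equation}
We take $N>2/\alpha$. In particular $|\nabla^j\bd|\le C\theta^{-j}\varepsilon$ in $D_{r-\theta}$.

\emph{Step 1: integrals over plane sections.}
By (A1), $\chi(0,\zeta(0),\cdot)$ has a root, possibly multiple, at which $\chi'\ne0$. Take disjoint closed discs around the distinct roots, so small that $\chi'\ne0$ on the disc $\overline\cU$ around this one. For $x$ and $t$ near $0$, we still have $\chi'\neq0$ on $\overline\cU$, and all roots of $\chi$ and $\tilde\chi$ lie in the concentric discs of half the radius.

Let $|t|\le\theta$ and $\zeta=\zeta(t)/(1+|t|^2)$, so that $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ are orthonormal. We suppress $\zeta$ from the notation. Let $x^*\in D_{r-2\theta}$ have distance at least $\ell^{1/2}$ from the graph of $f$. The plane
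\[
x=x^*+\tfrac12(w\bar\zeta+\bar w\zeta),\qquad w\in\C,
\]
meets $D_r$ in a convex set $\Pi\subset D_{r-\theta}$ whose boundary lies on the graph. On this plane the prime is $2\p_{\bar w}$. By \eqref{cap} and Stokes' theorem, $\int_\Pi w^l\delta m_k\,d^2w=0$ for all $k,l\ge0$. So the integral over $\Pi$ of the sum of the residues in $z$ of $F\,\delta m$ vanishes for every polynomial $F(w,z)$. By Runge's theorem on the union of the discs,
\begin{equation}\label{moment}
\int_\Pi\oint_{\p\cU}F(w,z)\,\delta m\,dz\,d^2w=0
\end{equation}
for every $F$ that is holomorphic near $\C\times\overline\cU$.

\emph{Step 2: localization.}
Let $\lambda\in\cU$ be a root of $\chi(x^*,\cdot)$. We claim that
\begin{equation}\label{gsmall}
|g(x^*,\lambda)|\le C\theta^{-2}\varepsilon^{11/10}.
\end{equation}
Define the holomorphic functions
\[
H(w,z)=-\frac{2\chi(x^*,z)+w\,\bar\zeta\cdot\nabla_x\chi(x^*,z)}{\chi'(x^*,z)},\qquad
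F=\frac{\chi(x^*,z)}{z-\lambda}\,\frac{e^{-wH/\ell^2}}{\pi\ell^2}.
\]
By Taylor's formula at $x^*$,
\[
H^\flat:=H+\frac{2\chi(x,z)}{\chi'(x^*,z)}=\bar w+O(|w|^2)
\]
uniformly for $z\in\overline\cU$. Let $F^\flat$ be defined like $F$, with $H^\flat$ in place of $H$. Then $(F-F^\flat)/\chi(x,z)$ is holomorphic in $z$. Since $|w|$ is small on $\Pi$,
\begin{equation}\label{gauss}
|F^\flat|\le C\ell^{-2}e^{-|w|^2/(2\ell^2)}.
\end{equation}
The same bound holds for $F$ wherever $|\chi(x,z)|\le C\ell$. We insert \eqref{split} in \eqref{moment} and estimate the three terms.

In the first term we may replace $F$ by $F^\flat$. On $\p\cU$ we have $|\chi|\ge c$, and the $C^1$ norm of $g/\chi$ in $x$ is at most $C\theta^{-2}\varepsilon$. Also
\[
\big|e^{-wH^\flat/\ell^2}-e^{-|w|^2/\ell^2}\big|\le C\ell^{-2}|w|^3e^{-|w|^2/(2\ell^2)},
\]
and $\Pi$ contains the disc $|w|<\ell^{1/2}$. So the first term equals
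\[
\oint_{\p\cU}\frac{g(x^*,z)}{z-\lambda}\,dz+O(\ell\theta^{-2}\varepsilon)=2\pi i\,g(x^*,\lambda)+O(\theta^{-2}\varepsilon^{11/10}).
\]

Since $F'=0$, the second term is the integral over $\Pi$ of $2\p_{\bar w}\oint FA\chi^{-1}dz$. By Stokes' theorem it is an integral over $\p\Pi$, where $|w|\ge\ell^{1/2}$. We again replace $F$ by $F^\flat$, and \eqref{gauss} gives the bound $C\varepsilon\ell^{-2}e^{-1/(2\ell)}\le C\varepsilon^2$.

For the third term, fix $x\in\Pi$ and remove from $\cU$ the discs of radius $\ell$ around the roots of $\chi(x,\cdot)$. On the remaining set $|\chi|\ge c\ell^3$, and hence $|\tilde\chi|\ge c\ell^3/2$ because $\varepsilon=\ell^{10}$. We move the contour to the boundary of the union of these discs. It has length $O(\ell)$, and on it $|\chi|\le C\ell$, so that $F$ obeys \eqref{gauss}. The last term of \eqref{split} is $O(\varepsilon^2\ell^{-9})$ there. Its total contribution is $O(\varepsilon^2\ell^{-8})=O(\varepsilon^{6/5})$. This proves \eqref{gsmall}.

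\emph{Step 3: from one root to all coefficients.}
By (A2), some directional derivative of $\Theta(\bj(x))$, of order $l$ say, is bounded away from zero near the origin. Taking finite differences, every ball of radius $\kappa$ in $D_r$ contains a point where $\dist(\bj,\cZ)\ge c\kappa^l$. Let $\ell^{1/2}\le\kappa\le\theta/5$. For $x\in D_{r-3\theta}$, we choose such a point $x^*$ in the ball of radius $\kappa$ centered at $x+(0,0,4\kappa)$. Then \eqref{gsmall} holds at $x^*$ for all $|t|\le\theta$. At $x^*$, the conclusion of Lemma \ref{curve}(3) reads $|P|\le C\kappa^{-L_0}\theta^{-120}$ times the assumed bound, for a fixed $L_0\ge1$. We now set
\[
\beta_1=\frac1{20L_0},\qquad\beta_2=\frac{\beta_1}{4L_0},\qquad\alpha=\frac{\beta_2}{200}.
\]

First take $\kappa=\varepsilon^{\beta_1}$. By \eqref{G} and \eqref{gsmall}, the lemma with $P=\delta\chi(x^*)$ gives $|\delta\chi(x^*)|\le C\theta^{-122}\varepsilon^{21/20}$. Therefore, in $D_{r-3\theta}$,
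\[
|\delta\chi|\le C\theta^{-122}\varepsilon^{21/20}+C\kappa\theta^{-1}\varepsilon\le C\varepsilon^{1+3\beta_1/4}.
\]
By \eqref{interp}, $|\nabla\delta\chi|\le C\varepsilon^{1+\beta_1/2}$ in $D_{r-4\theta}$. Next take $x\in D_{r-5\theta}$ and $\kappa=\varepsilon^{\beta_2}$. From $\delta n=g+A'$ we get $|\delta n(x^*,\lambda)|\le C\varepsilon^{1+\beta_1/2}$. The lemma with $P=\delta n(x^*)$ and $Q=0$ gives, in $D_{r-5\theta}$,
\[
|\delta n|\le C\theta^{-120}\varepsilon^{1+\beta_1/4}+C\kappa\theta^{-1}\varepsilon\le C\varepsilon^{1+80\alpha}.
\]
For small $\varepsilon$ these two bounds imply \eqref{gain}.
\end{proof}

\section{Discussion}\label{s:disc}

Some nondegeneracy is necessary when the observation time is short. Let $\Omega$ be a nonrotating hydrostatic ball centered at $0$ with constant density, so that $\nabla\Phi=g_0x$ inside. Take
\[
\Xi(\epsilon,\epsilon)=(\lambda_0-p^0)(\tr\epsilon)^2+2(\mu_0+p^0)\tr\epsilon^2
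\]
with large constants $\lambda_0,\mu_0$. With $d=\dv u$ and $r=\curl u$, the tide satisfies
\[
\rho\p_t^2u=(\lambda_0+2\mu_0)\nabla d-\mu_0\curl r-\rho g_0\nabla(x\cdot u)+\rho g_0\,d\,x-\rho\nabla\big(S(\rho u)+h_q\big).
\]
In $\Omega$ we have $\Delta(x\cdot u)=2d+x\cdot(\nabla d-\curl r)$ and $\Delta(S(\rho u)+h_q)=-\gamma\rho d$. Taking divergence and curl, we find that $(d,r)$ solves a local homogeneous system of wave equations with first order coupling. Its Cauchy data vanish. So $d=0$ in a fixed ball around $0$ for a time that does not depend on $q$. Increasing $\lambda_0$ by a smooth bump in that ball leaves $\mathbf F$ unchanged for small $t_0$.

We do not claim that admissibility is the weakest possible condition. It excludes isotropic and transversely isotropic layers, whose spectral curves are reducible, and layers in which $\sigma$ is constant. Such layers may lie beneath those being recovered. Fluid layers are not covered, since they violate \eqref{garding}. We do not know whether the hypothesis on the pressure, or the restriction on tori, can be removed. Finally, the theorem concerns uniqueness only. The proof uses harmonic continuation and exponentially growing solutions, and it gives no useful stability estimate.

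\appendix

\section{Proof of Proposition \ref{interface}: Interface determination}\label{a:interface}

Since the origin is umbilic, $f=\kappa(x_1^2+x_2^2)+O(|x|^3)$ with $\kappa>0$. Put $\varphi=x_3-f$ and $\zeta=\zeta(t)$. We replace all functions of $(x,t)$ by their Taylor series in $\mathscr R=\C[[x_1,x_2,x_3,t]]$. Introduce formal coordinates $(s,a,b,t)$ by
\[
x=s\,\zeta(t)+\frac{a+2t}{4\kappa}(1,-i,0)+(0,0,b).
\]
The prime is then $\p_s$ at fixed $y=(a,b,t)$. In this appendix we give $s,a,t$ weight one and $b$ weight two. The \emph{leading form} of a series is its nonzero part of lowest weight. A direct calculation shows that the leading form of $\varphi$ is $b-as$.

Solving $\varphi=0$ for $b$ identifies $\mathscr R/\varphi\mathscr R$ with $\C[[s,a,t]]$. We write $F|_\Gamma$ for the image of $F$. If $F\in\C[[y]]$ has leading form $F_0(a,b,t)$, then $F|_\Gamma$ has leading form $F_0(a,as,t)$. Hence:
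\begin{equation}\label{star}
\text{each monomial $s^ia^jt^l$ in the leading form of an element of $\C[[y]]|_\Gamma$ has $i\le j$.}
\end{equation}
This is where the umbilic point is needed.

\subsection*{Separating the roots}
Let $\mathscr J=\{(\varphi e)':e\in\mathscr R\}$. This is a module over $\C[[y]]$, and it contains every $\delta m_k$ by \eqref{cap}. A nonzero polynomial multiple of $b-as$ is never independent of $s$. So the lowest weight in $(\varphi e)'$ exceeds that in $e$ by exactly one. It follows that $\mathscr J$ is closed under limits of formal series and that its elements vanish at the origin.

In particular $m=\tilde m$ at $x=0$, $t=0$. By (A3), $m$ has three distinct poles there, so $\chi=\tilde\chi$ and $n=\tilde n$ there. Let $\lambda_j,\tilde\lambda_j\in\mathscr R$ be the poles of $m,\tilde m$, and let $w_j,\tilde w_j$ be the residues, numbered to agree at the origin. Since $m_k=\sum_jw_j\lambda_j^k$,
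\[
\sum_{j=1}^3\big(\tilde w_jF(\tilde\lambda_j)-w_jF(\lambda_j)\big)\in\mathscr J\qquad\text{for all }F\in\C[[y]][z].
\]
Multiply $F$ by a polynomial in $z$ that equals $1$ to order $N$ at one $\lambda_j(0)$ and $0$ to order $N$ at the other two, and let $N\to\infty$. This shows that each summand lies in $\mathscr J$. By (A1) and $\lambda_j'=-\chi'/\p_z\chi$, we can choose $j$ with $\lambda_j'(0)\ne0$. We drop this index.

\subsection*{Comparing the roots}
We claim that
\begin{equation}\label{formal}
\delta\lambda\in\varphi\mathscr R,\qquad\delta w=\Big(\frac{w\,\delta\lambda}{\lambda'}+(\delta\lambda)^2r\Big)'\quad\text{for some }r\in\mathscr R.
\end{equation}
Put
\[
\hat s=\frac{\lambda-\lambda|_{s=0}}{\lambda'(0)},\qquad\psi=\frac{\tilde\lambda-\lambda|_{s=0}}{\lambda'(0)}.
\]
The series $\hat s$ is $s$ times a series with constant term $1$. So we may use $(\hat s,y)$ as coordinates, and \eqref{star} holds with $\hat s$ in place of $s$. Define $W,\tilde W$ by $w\,ds=W\,d\hat s$ and $\tilde w\,ds=\tilde W\,d\hat s$ at fixed $y$. Then $W(0)=\tilde W(0)\ne0$. Integrating $\tilde w\psi^k-w\hat s^k\in\mathscr J$ gives
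\begin{equation}\label{Ik}
\Big(\int_0^{\hat s}(\tilde W\psi^k-W\hat s^k)\,d\hat s\Big)\Big|_\Gamma\in\C[[y]]|_\Gamma,\qquad k\ge0.
\end{equation}
Let $c_1\hat s+c_2a+c_3t$ be the part of $\psi$ of weight one. For $k=1$, the series \eqref{Ik} begins with $W(0)(\frac12(c_1-1)\hat s^2+c_2a\hat s+c_3t\hat s)$. By \eqref{star}, $c_1=1$ and $c_3=0$. For $k=2$ it then begins with $W(0)(c_2a\hat s^2+c_2^2a^2\hat s)$, so $c_2=0$.

Thus $\psi-\hat s$ has weight at least two, and there is a unique series $V(\hat s,y)$ with $\tilde W=V(\psi,y)\p_{\hat s}\psi$. Changing variables in \eqref{Ik} and dropping a function of $y$, we get
\begin{equation}\label{Ik2}
\Big(\int_0^{\hat s}(V-W)(\tau,y)\tau^k\,d\tau+\int_{\hat s}^\psi V(\tau,y)\tau^k\,d\tau\Big)\Big|_\Gamma\in\C[[y]]|_\Gamma.
\end{equation}
Let $\psi_d$ be the part of $(\psi-\hat s)|_\Gamma$ of weight $d$, and let $\sum_iV_i(y)\hat s^i$ be the part of $V-W$ of weight $d-1$. Suppose that these are not both zero for some $d$, and take the least such $d$. Then $d\ge2$. The series \eqref{Ik2} has no terms of weight below $d+k$, and its part of weight $d+k$ is
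\[
\hat s^k\Big(W(0)\psi_d+\sum_i\frac{V_i(a,a\hat s,t)\,\hat s^{i+1}}{k+i+1}\Big).
\]
By \eqref{star} this vanishes for every $k>d$. The functions $1$ and $1/(k+i+1)$ of $k$ are linearly independent. So $\psi_d$ and all $V_i$ vanish, a contradiction.

We conclude that $\psi-\hat s\in\varphi\mathscr R$ and $V=W$. The second identity says that $\tilde W-W=\p_{\hat s}\int_{\hat s}^\psi W(\tau,y)\,d\tau$. Since $\psi-\hat s=\delta\lambda/\lambda'(0)$ and $W=w\lambda'(0)/\lambda'$, this is \eqref{formal}.

\subsection*{Recovering the parameters}
Let $\fm\subset\mathscr R$ be the ideal generated by $x_1,x_2,x_3$, and let $\Sigma$ be the spectral curve at $x=0$. The root $\lambda(0,t)$ is a holomorphic branch of $\Sigma$. By Lemma \ref{curve}(1), an element of $\cP_d$ whose Taylor series on this branch vanishes is zero.

The series $\delta\chi|_{z=\lambda}=\tilde\chi|_{z=\lambda}$ is a multiple of $\delta\lambda$, hence of $\varphi$. So $\delta\chi$ vanishes at $x=0$, and so do its derivatives in $x_1$ and $x_2$. At $x=0$, \eqref{formal} gives $\tilde w\lambda'=w\tilde\lambda'$. As $w=n/\p_z\chi$ at the root, this means that $\tilde n\chi'=n\tilde\chi'$ on the branch, and therefore on $\Sigma$. By (b), $n$ and $\chi'$ have no common zero on $\Sigma$. Thus $\tilde n/n=\tilde\chi'/\chi'$ is holomorphic on $\Sigma$, hence constant, and it equals $1$ at $t=0$. So $\delta\chi'=0$ at $x=0$, which shows that the $x_3$ derivative of $\delta\chi$ vanishes too. We have proved that $\delta\chi=O(|x|^2)$.

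Suppose that $\delta\chi=O(|x|^l)$ with $l\ge2$. Then $\delta\lambda\in\fm^l$, and $\delta w\in\fm^{l-1}$ by \eqref{formal}. So $\delta n|_{z=\lambda}\in\fm^{l-1}$. Looking at the lowest Taylor coefficients of $\delta n$, we get $\delta n=O(|x|^{l-1})$. Integrating \eqref{split} over a small circle around $\lambda(0)$ now gives
\[
\delta w\equiv\frac g{\p_z\chi}\Big|_{z=\lambda}+\Big(\frac A{\p_z\chi}\Big|_{z=\lambda}\Big)'\pmod{\fm^{2l-1}}.
\]
Since $\delta\lambda\equiv-\delta\chi/\p_z\chi$ modulo $\fm^{2l}$, we have $A/\p_z\chi\equiv w\,\delta\lambda/\lambda'$ modulo $\fm^{2l}$. Comparison with \eqref{formal} yields $g|_{z=\lambda}\in\fm^{2l-1}\subset\fm^{l+1}$. By \eqref{G},
\[
(n\chi''\delta\chi+\chi'Q)|_{z=\lambda}\in\fm^{l+1}.
\]
If the pair $(\delta\chi,Q)$ had a nonzero Taylor coefficient in $x$ of order at most $l$, one of lowest order would contradict Lemma \ref{curve}(2). Hence $\delta\chi=O(|x|^{l+1})$. By induction, $\delta\chi$ and $\delta n$ vanish to infinite order. \qed

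\section{Proof of Proposition \ref{generic}}\label{a:generic}

Let $\Xi_T$ be the stiffness tensor with biquadratic form $T(\xi,\xi)|u|^2+T(u,u)|\xi|^2$, and put $c=\rho^{-1}(\Xi+\Xi_T)$. On $\cN$ we have $\sigma_{ik}=c_{ijkl}\zeta_j\zeta_l$. The factor $\rho$ in $n$ does not affect admissibility, so we may omit it and work with the field $c$. Each of (A1)--(A3) is an open condition, the first two by compactness. It remains to show that each is dense.

Fix $\zeta\in\cN$. A real tensor $c$ acts as an arbitrary symmetric operator on real symmetric matrices, by $\xi\xi^\top\mapsto\sigma(\xi)$; see the end of Section \ref{s:adm}. The real and imaginary parts of $\zeta\zeta^\top$ are linearly independent. So, as $c$ varies, $\sigma(\zeta)$ fills the real hyperplane
\[
\mathcal V=\{\sigma:\operatorname{Im}(\bar\zeta\cdot\sigma\bar\zeta)=0\}
\]
in the space $\mathcal S$ of complex symmetric matrices. Since $\mathcal V+i\mathcal V=\mathcal S$, complex tensors give all of $\mathcal S$. For the same reason, the pair $(\sigma,\sigma')$ fills $\mathcal V\times\mathcal S$ as the real $1$-jet of $c$ varies.

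We need three dimension counts in $\mathcal S$. The matrices with a multiple eigenvalue have codimension one. Those with a triple eigenvalue, or with an eigenspace of dimension at least two, have codimension two; the latter are the matrices $zI+vv^\top$. Those with no one-dimensional eigenspace have this form with $v\cdot v=0$, and have codimension three. If $z$ has a one-dimensional eigenspace spanned by $v$, then $\adj(z-\sigma)$ is a nonzero multiple of $vv^\top$. The derivative of $\chi(z)$ along a variation $\dot\sigma$ is then a nonzero multiple of $v\cdot\dot\sigma v$.

\subsection*{Nondegenerate jets exist}
We first work with complex tensors. Fix $\zeta$ and consider the tensors $c$ whose discriminant has a multiple zero at $\zeta$. We claim that they form a set of codimension at least two. By the counts above, we may assume that $\sigma(\zeta)$ has an eigenvalue of multiplicity exactly two, with a one-dimensional eigenspace spanned by $v$. We may also assume that $v$ is not parallel to $\zeta$, since having $\zeta$ as an eigenvector is a condition of codimension two. The zero is multiple exactly when $v\cdot\dot\sigma v=0$, where the dot is the derivative along the conic.

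Choose a quadratic form $Y$ with a simple zero on the conic at $\zeta$ and with $Y(v)\ne0$. Adding to $c$ a multiple of the tensor with biquadratic form $Y(u)Y(\xi)$ leaves $\sigma(\zeta)$ fixed and changes $v\cdot\dot\sigma v$. So this is a second, independent condition, and the claim follows. The conic has dimension one, so (a) holds for generic $c$. Also $n\ne0$ for generic $c$.

Fix such a $c$. As $\Sigma$ is smooth, $\adj(z-\sigma)\ne0$ at each of its points. At a given point of $\Sigma$, the value of $\chi'$ is therefore a nonzero linear function of the first derivatives of $c$. Choose these so that $\chi'\ne0$ at the finitely many zeros of $n$. In the same way, choose the second derivatives so that $\chi''\ne0$ at the finitely many zeros of $\chi'$. Then (b) holds. So the degenerate complex $2$-jets form a proper algebraic set, and the nondegenerate real $2$-jets are dense.

\subsection*{Density of (A2) and (A3)}
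Any field $c$ can be approximated in $C^\infty(\overline{\Omega_j})$ by a polynomial field whose $2$-jet at one point is nondegenerate. Then $\Theta(\bj(x))$ is a nonzero polynomial, and (A2) holds.

A closed surface in $\R^3$ other than a torus has an umbilic point, by the Poincar\'e--Hopf theorem for the field of principal directions. Fix one on the outer boundary. The two tangent null directions there are complex conjugate, so it is enough to consider one of them, $\zeta$. The condition on the roots in (A3) says that $\sigma(\zeta)$ has distinct eigenvalues and no eigenvector orthogonal to $\zeta$. This holds off a proper algebraic subset of $\mathcal S$. Hence (A3) holds for a dense set of $2$-jets at that point.

\subsection*{Density of (A1)}
Let $\mathcal B\subset\mathcal S\times\mathcal S$ be the set of pairs $(\sigma,\sigma')$ for which $\chi'$ vanishes at all roots of $\chi$. It is algebraic, being defined by the condition that $\chi$ divides $(\chi')^3$. If $\sigma$ has $d$ one-dimensional eigenspaces, then membership in $\mathcal B$ imposes $d$ independent linear conditions on $\sigma'$. Such matrices $\sigma$ have codimension at least $3-d$. So $\mathcal B$ has complex codimension at least three.

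Each irreducible component of $\mathcal B$ is invariant under scaling and under the connected group $SO(3,\C)$. If $\bar\zeta\cdot\sigma\bar\zeta$ vanishes on a component, then invariance shows that $\sigma$ is scalar on it, and such pairs have real codimension at least nine in $\mathcal V\times\mathcal S$. On any other component this function is holomorphic and nonconstant, so the vanishing of its imaginary part lowers the real dimension by one. Thus $\mathcal B\cap(\mathcal V\times\mathcal S)$ has real codimension at least six in $\mathcal V\times\mathcal S$.

The conic has real dimension two. So the real $1$-jets that violate (A1) for some $\zeta$ form a semialgebraic set of codimension at least four. Given $c$, a point $x$ and such a jet, exactly one affine perturbation of $c$ has that jet at $x$. Since $x$ ranges over three dimensions, these perturbations form a set of measure zero. Every other affine perturbation satisfies (A1). \qed

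\end{document}
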